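\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathbb A}
\newcommand{\E}{\mathbf E\,}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\bm}{\mathbf m}
\newcommand{\One}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Rept}{Re}
\DeclareMathOperator{\Impt}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\DPV}{DPV}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
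\newtheorem{corollary}[theorem]{Corollary}

\title[Optimal scales for random isometries of the plane]{Optimal scales in the local limit theorem for random isometries of the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y_N$ be the image of the origin under a product of $N$ independent random isometries of the plane with a common finitely supported law. Drogin and Hern\'andez proved a local central limit theorem for $Y_N$ down to the scale $\exp(-c(\log N)^2)$ under a Diophantine condition on the rotations. We lower this scale to $\exp(-N^{1/3}/(\log N)^2)$, and to $\exp(-N/(\log N)^5)$ when the rotations generate a group of rank one and have a drift. For angles outside a set of Hausdorff dimension zero we find the optimal scale in rank one: it is $\exp(-cN)$ with drift and $\exp(-cN^{1/3}(\log N)^{2/3})$ without. We also prove the conjecture of Drogin and Hern\'andez on dense polynomial values. The proofs combine the Harder--Narasimhan filtration of a lattice of integer polynomials with the reverse Minkowski theorem.
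\end{abstract}
\maketitle

\section{Introduction}

This paper is about how finely a random walk by planar isometries equidistributes. Identify $\R^2$ with $\C$, let $\T$ be the unit circle, and write an orientation-preserving isometry as $g(x)=a(g)x+v(g)$. Let $g_1,g_2,\dots$ be independent random isometries of this form with law $\mu$, and put
\[
Y_N:=(g_1g_2\cdots g_N)(0).
\]
We assume throughout that $\supp\mu$ is finite, that its elements have no common fixed point, and that their rotation parts generate an infinite group $\cA\subset\T$. There is then a unique $x_*$ with $\E g_1(x_*)=x_*$, and $\sigma^2:=\frac12\E|g_1(x_*)-x_*|^2$ is positive. Let $G$ be a standard Gaussian in $\R^2$. We say that $Y_N$ satisfies a local central limit theorem (LCLT) to scale $\delta_N$ if, for all large $N$, all $x_0\in\R^2$ and all $r>\delta_N$,
\begin{equation}\label{eq:lclt}
\bigl|\Prob(Y_N\in B_r(x_0))-\Prob(\sigma\sqrt N\,G\in B_r(x_0))\bigr|\le CN^{-3/2}r^2 .
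\end{equation}
This is the estimate studied by Drogin and Hern\'andez \cite{DH}.

The best scale depends on the walk performed by the rotation parts. If $\cA$ has rank one, let $\kappa:\cA\to\Z$ be a surjective homomorphism, and say that $\mu$ has \emph{drift} if $\E\kappa(a(g_1))\ne0$. For $z\in\T$ of infinite order we consider two hypotheses.
\begin{enumerate}
\item[(I)] $z=a(g)/a(g')$ for some $g,g'\in\supp\mu$.
\item[(II)] $\cA$ has rank one and contains $z$, and $\mu$ has drift.
\end{enumerate}
In rank one, every $\mu$ without drift satisfies (I) for some $z$. The basic example of (II) is the \emph{Littlewood walk}, in which $\mu$ is uniform on the two maps $x\mapsto zx\pm1$ and $Y_N=\sum_{j<N}\pm z^j$.

We call $z\in\T$ \emph{Diophantine} if, for some $K$,
\begin{equation}\label{eq:dioph}
|z^q-1|\ge\exp(-K\sqrt q)\qquad\text{for all integers }q\ge1 .
\end{equation}
The main theorem of \cite{DH} gives an LCLT to scale $\exp(-c(\log N)^2)$. It assumes a polynomial lower bound in \eqref{eq:dioph}, that $x_*=0$, and either (I) or the special case of (II) in which all rotation parts equal $z$. Our first result strengthens it.

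\begin{theorem}\label{thm:dioph}
Let $z$ be Diophantine. Under \textup{(I)}, $Y_N$ satisfies an LCLT to scale $\exp(-N^{1/3}/(\log N)^2)$. Under \textup{(II)}, it satisfies an LCLT to scale $\exp(-N/(\log N)^5)$.
\end{theorem}

In rank one these scales are optimal up to the logarithmic factors. For almost every angle we can remove the loss entirely.

\begin{theorem}\label{thm:typical}
There is a set $\cE\subset\T$ of Hausdorff dimension zero such that the following holds for every $z\in\T\setminus\cE$, with $c>0$ depending on $\mu$.
\begin{enumerate}
\item Under \textup{(I)}, $Y_N$ satisfies an LCLT to scale $\exp(-cN^{1/3}(\log N)^{2/3})$.
\item Under \textup{(II)}, $Y_N$ satisfies an LCLT to scale $\exp(-cN)$.
\end{enumerate}
The second scale is optimal up to the value of $c$. So is the first, whenever $\cA$ has rank one and $\mu$ has no drift.
\end{theorem}

For angles with a rational cosine not in $\frac12\Z$, the paper \cite{DH} reaches the scale $\exp(-cN^{1/3}/(\log N)^2)$ when $\mu$ is symmetric, and $\exp(-c\sqrt N/\log N)$ in two examples satisfying (II). We improve both bounds and extend them to all algebraic rotations.

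\begin{theorem}\label{thm:alg}
Let $z$ be algebraic and not a root of unity. Under \textup{(I)}, $Y_N$ satisfies an LCLT to scale $\exp(-cN^{1/3})$, and this is optimal up to the value of $c$ whenever $\cA$ has rank one and $\mu$ has no drift. Under \textup{(II)}, it satisfies an LCLT to scale $\exp(-cN/\log N)$.
\end{theorem}

Our last result concerns values of polynomials. Following \cite{DH}, let $R_{\DPV}(n,\theta)$ be the supremum of all $R$ for which the numbers $\log P(e^{i\theta})$, with $P\in\Z[x]$ and $1+\deg P+\|P\|_1\le n$, form a $0.1$-net in $[-\log R,0]\times[0,2\pi]$. Conjecture 1.7 of \cite{DH} asserts that $R_{\DPV}(n,\theta)\ge e^{cn}$ for generic $\theta$. We prove this for almost every $\theta$, in a stronger form.

\begin{theorem}\label{thm:dpv}
Suppose that $z=e^{i\theta}$ lies outside $\cE$, or is algebraic and not a root of unity. There are $c,C>0$ such that, for all large $n$ and all $|w|\le1$, some $P\in\Z[x]$ satisfies
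\[
\deg P<n,\qquad \|P\|_1\le Cn,\qquad |P(z)-w|\le e^{-cn}.
\]
In particular $R_{\DPV}(n,\theta)\ge e^{c'n}$ for some $c'>0$ and all large $n$.
\end{theorem}

Three questions remain open. We do not determine the optimal scale when $\cA$ has rank at least two. We do not know whether the factor $\log N$ in Theorem~\ref{thm:alg} is needed. Nor do we remove the logarithms from Theorem~\ref{thm:dioph}; Proposition~\ref{prop:lehmer} shows that doing so under (II) would solve Lehmer's problem for algebraic numbers on the unit circle.

\subsection{Commentary on the proof}
Low frequencies are handled by a transfer operator. At high frequencies, the characteristic function of $Y_N$ is controlled by
\begin{equation}\label{eq:S}
S_n(\xi):=\sum_{j=0}^{n-1}\dist\bigl(\Rept(\xi z^j),\Z\bigr)^2 .
\end{equation}
The task is to show that $S_n(\xi)$ is not small, even when $|\xi|$ is exponentially large in $n$.

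\subsubsection{A lattice of polynomials}
Give the integer polynomials of degree less than $n$ the norm $(\|P\|_2^2+R^2|P(z)|^2)^{1/2}$. A frequency $|\xi|\ll R$ with small $S_n(\xi)$ produces a short vector in the dual lattice. By the reverse Minkowski theorem, short dual vectors are scarce unless some sublattice is unusually dense. Multiplication by $x$ is an isometry, and this forces the extremal sublattice to consist of the multiples of a single polynomial $Q$. This polynomial has small Mahler measure and is exponentially small at $z$ (Proposition~\ref{prop:balanced}). For Diophantine $z$, Dobrowolski's theorem rules out such a $Q$. For typical $z$ we rule it out by a metric estimate (Proposition~\ref{prop:metric}).

\subsubsection{Varying the angle}
The exponential scale requires the much stronger bound $S_n\ge cn$. To prove it we use a norm that involves several points of a short arc. By interpolation, one dual lattice then contains the integer vectors arising from all bad angles in the arc. This lattice has at most $e^{\eps n}$ vectors of length $\sqrt{\delta n}$, where $\eps\to0$ as $\delta\to0$. Each vector determines its angle to exponential precision, so bad angles are rare.

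\subsection{Related works}
Random walks by planar isometries go back to Ka\v zdan \cite{Kaz} and Guivarc'h \cite{Gui}. In dimension at least three, fine-scale local limit theorems are due to Varj\'u \cite{Var} and, under a spectral gap assumption, to Lindenstrauss and Varj\'u \cite{LV}. The closest work to ours is \cite{DH}. From it we take the Fourier-analytic framework, the use of commutators to produce translations, and the link with polynomial values, although our proofs do not rely on its results. The obstruction without drift is the one discussed there; it matches the return probability on $\Z\wr\Z$ found by Pittet and Saloff-Coste \cite{PSC}.

That near-integer sequences satisfy linear recurrences is an idea of Pisot \cite{Pis}. Konyagin \cite{Kon} combined it with Dobrowolski's theorem to bound the analogue of \eqref{eq:S} modulo a prime; see also Breuillard and Varj\'u \cite{BV}. The counting arguments of Sections~\ref{sec:typical} and~\ref{sec:alg} are in the spirit of the Erd\H os--Kahane argument \cite{PSS}. Proposition~\ref{prop:metric} combines a discriminant inequality of the kind used by Mignotte \cite{Mig} with the enlargement of intervals in Sprind\v zuk's method \cite{Spr}. On lattices we use the filtration described by Grayson \cite{Gra} and theorems of Regev and Stephens-Davidowitz \cite{RS} and of Klartag and Lehec \cite{KL}. We have not optimized the exponent $5$ in Theorem~\ref{thm:dioph}; see \cite{LRR} for recent work on the reverse Minkowski theorem.

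\subsection{Notation}
We put $e(t)=e^{2\pi it}$, $\langle\xi,x\rangle=\Rept(\bar\xi x)$ and $\varphi_N(\xi)=\E e(\langle\xi,Y_N\rangle)$. For a polynomial $Q$, $\|Q\|_p$ is the $\ell^p$ norm of its coefficients. If $Q$ has leading coefficient $q$ and roots $\alpha$, its Mahler measure is $M(Q)=|q|\prod\max(1,|\alpha|)$. We use the standard bounds $M(Q)\le\|Q\|_2$ and $\|Q\|_1\le2^{\deg Q}M(Q)$. For algebraic $z$, $M(z)$ is the Mahler measure of its minimal polynomial over $\Z$.

We call $z,z'\in\T$ \emph{commensurable} if $z^k=z'^l$ for some nonzero integers $k,l$. The Diophantine property and algebraicity are both preserved by commensurability. The positive constants $c,C$ and the constants implied by $\lesssim$ may depend on $\mu$ and $z$, and may change between occurrences.

\subsection{Structure of the paper}
Section~\ref{sec:low} treats low frequencies, and Section~\ref{sec:red} reduces high frequencies to estimates on $S_n$. Section~\ref{sec:lat} contains the lattice argument. Sections~\ref{sec:dioph}, \ref{sec:typical} and~\ref{sec:alg} treat Diophantine, typical and algebraic rotations. The optimality statements are proved in Section~\ref{sec:obs}.

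\section{Low frequency estimate}\label{sec:low}

We begin with a bound that is used at all frequencies. Some $g\in\supp\mu$ has exactly one fixed point, and some $g'\in\supp\mu$ moves it, so $gg'\ne g'g$. These two products have the same rotation part $a_*$, and their translation parts differ by some $u\ne0$. Rescaling the plane, we assume $|u|=1$.

Group the steps in pairs $h_t=g_{2t-1}g_{2t}$. Put $\alpha_t=a(h_t)$ and $N'=\lfloor N/2\rfloor$. Given $X_0\in\T$ and $\xi\in\C$, define
\[
X_t=X_0\alpha_1\cdots\alpha_t,\qquad V(x)=\dist(\langle\xi,ux\rangle,\Z)^2,\qquad H_t=V(X_t)\One_{\{\alpha_{t+1}=a_*\}} .
\]

\begin{lemma}\label{lem:cond}
There is $c_1>0$ such that, for every $f:\T\to\C$ with $|f|\le1$,
\[
\bigl|\E e(\langle\xi,X_0Y_N\rangle)f(X_0a(g_1\cdots g_N))\bigr|\le\E\exp\Bigl(-c_1\sum_{t<N'}H_t\Bigr).
\]
\end{lemma}
\begin{proof}
Condition on $\alpha_1,\dots,\alpha_{N'}$, and on $g_N$ if $N$ is odd. Up to a constant, $X_0Y_N$ is then the sum of the independent variables $X_tv(h_{t+1})$, $t<N'$. If $\alpha_{t+1}=a_*$, the conditional law of $v(h_{t+1})$ has two atoms differing by $u$, of fixed masses $p,p'$. The squared modulus of the corresponding factor of the characteristic function is at most $1-2pp'(1-\cos2\pi\langle\xi,uX_t\rangle)\le e^{-2c_1V(X_t)}$.
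\end{proof}

\begin{proposition}\label{prop:low}
There is $\eps_0>0$ such that, for $|\xi|\le\eps_0$,
\[
\bigl|\varphi_N(\xi)-e^{-2\pi^2\sigma^2N|\xi|^2}\bigr|\lesssim(|\xi|+N|\xi|^3)e^{-cN|\xi|^2}.
\]
\end{proposition}
\begin{proof}
Let $\tilde v=g_1(x_*)-x_*$, so that $\E\tilde v=0$. On bounded functions on $\T$ define
\[
\cT f(x)=\E e(\langle\xi,x\tilde v\rangle)f(xa(g_1)).
\]
Moving the origin to $x_*$ shows that $\varphi_N(\xi)=\cT^Nf_0(1)$, where $f_0(x)=e(\langle\xi,x_*-xx_*\rangle)=1+O(|\xi|)$.

We first bound the powers of $\cT$. Some value $\alpha$ of $\alpha_1$ has $\alpha^2\ne1$, so we can choose $\beta\in\{a_*,a_*\alpha\}$ with $\beta^2\ne1$. For small $\xi$ we have $V(x)+V(x\beta)\ge c|\xi|^2$ for all $x\in\T$. With positive probability the sequence $(\alpha_t)$ begins with $a_*,a_*$, and likewise with $a_*,\alpha,a_*$. Hence $H_0+H_1+H_2\ge c|\xi|^2$ with probability bounded below. Lemma~\ref{lem:cond}, applied with the origin at $x_*$, gives $\|\cT^6\|\le1-c|\xi|^2$ in the supremum norm. Thus $\|\cT^j\|\lesssim e^{-cj|\xi|^2}$.

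Next we construct an approximate eigenfunction. Taylor expansion gives
\[
\cT1(x)=1-2\pi^2\sigma^2|\xi|^2-\pi^2\Rept(\bar\xi^2x^2\E\tilde v^2)+O(|\xi|^3).
\]
Since $\cA$ is infinite, $\E a(g_1)^2\ne1$. Define $b$ by $b(\E a(g_1)^2-1)=\pi^2\E\tilde v^2$, and let $f(x)=1+\Rept(b\bar\xi^2x^2)$. Then $\cT f=\omega f+O(|\xi|^3)$, where $\omega=e^{-2\pi^2\sigma^2|\xi|^2}$. The proposition follows from
\[
\cT^Nf_0-\omega^Nf=\cT^N(f_0-f)+\sum_{j<N}\omega^{N-1-j}\cT^j(\cT f-\omega f). \qedhere
\]
\end{proof}

From now on we write $\A(R)=\{\xi:\eps_0\le|\xi|\le R\}$.

\section{Reduction to near-integer sequences}\label{sec:red}

In this section we bound $\varphi_N$ in terms of $S_n$. We take $X_0=1$, and let $\cA'\subset\cA$ be the group generated by the values of $\alpha_1$.

\begin{proposition}\label{prop:I}
Assume \textup{(I)}. If $S_n(\zeta)\ge1/n$ for all $\zeta$ with $|\zeta|=|\xi|$, then $|\varphi_N(\xi)|\le N^C\exp(-cN/n^2)$ for $N\ge2$.
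\end{proposition}
\begin{proof}
On $\ell^2(\cA')$ define $Tf(x)=\E\exp(-c_1V(x)\One_{\{\alpha_1=a_*\}})f(x\alpha_1)$. The set $\Omega$ of possible values of $X_{N'}$ has at most $N^C$ elements. By Lemma~\ref{lem:cond},
\[
|\varphi_N(\xi)|\le T^{N'}\One_\Omega(1)\le\|T\|^{N'}|\Omega|^{1/2}.
\]
So it suffices to show that $\|Tf\|^2\le1-c/n^2$ whenever $f\ge0$ and $\|f\|=1$.

Put $\tilde f(x)=f(xa_*)$. By (I), two values of $\alpha_1$ have ratio $z$. Dropping the exponential weight and expanding the square gives the first of the bounds below, and Jensen's inequality gives the second:
\begin{equation}\label{eq:two}
\|Tf\|^2\le1-c\|\tilde f(\cdot\,z)-\tilde f\|^2,\qquad\|Tf\|^2\le1-c\sum_xV(x)\tilde f(x)^2 .
\end{equation}
Fix $x$, and let $f_j=\tilde f(xz^j)$ and $V_j=V(xz^j)$ for $0\le j<n$. Then $\sum_jV_j=S_n(\bar\xi ux)\ge1/n$. For all $i,j$ we have $f_j^2\le2f_i^2+2n\sum_l(f_{l+1}-f_l)^2$. Averaging over $i$ with weights proportional to $V_i$ and summing over $j$, we obtain
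\[
\sum_jf_j^2\le2n^2\Bigl(\sum_jV_jf_j^2+\sum_l(f_{l+1}-f_l)^2\Bigr).
\]
Now sum over $x\in\cA'$ and use \eqref{eq:two}.
\end{proof}

\begin{proposition}\label{prop:II}
Assume \textup{(II)}. After replacing $z$ in \eqref{eq:S} by a commensurable point, there is $u'\in\T$ such that for all $\xi$
\[
|\varphi_N(\xi)|\lesssim\exp\bigl(-cS_{\lfloor cN\rfloor}(u'\bar\xi)\bigr)+e^{-cN}.
\]
\end{proposition}
\begin{proof}
Renormalize $\kappa$ so that $\kappa(\cA')=\Z$ and $\E\kappa(\alpha_1)>0$, and take $z\in\cA'$ with $\kappa(z)=1$. Let $\alpha$ be a value of $\alpha_1$ with $\kappa(\alpha)>0$. The semigroup generated by the values of $\alpha_1$ maps onto the finite group $\cA'/\langle\alpha\rangle$. It therefore contains every $y\in\cA'$ with $\kappa(y)\ge i_0$, for some $i_0\ge1$. Let $b=\max|\kappa(\alpha_1)|$ and
\[
F(x)=\sum_{i=0}^{b-1}V(z^{\kappa(x)+i_0+i}).
\]
Only finitely many $y$ have $i_0\le\kappa(y)<i_0+b$. So there is $\ell$ with the following property. From any $x$, and for each $i<b$, with probability bounded below the walk reaches $z^{\kappa(x)+i_0+i}$ in fewer than $\ell$ steps and then takes the step $a_*$. Hence
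\[
\E\Bigl[\exp\Bigl(-c_1\sum_{t\le t'<t+\ell}H_{t'}\Bigr)\Bigm|\alpha_1,\dots,\alpha_t\Bigr]\le e^{-c_2F(X_t)}
\]
for some $c_2>0$. For $j<\ell$, let $F_j$ be the sum of $F(X_t)$ over $t\le N'-\ell$ with $t\equiv j\pmod\ell$. Iterating the last bound gives
\begin{equation}\label{eq:super}
\E\exp\Bigl(-c_1\sum_{t<N'}H_t+c_2F_j\Bigr)\le1 .
\end{equation}
Let $n=\lfloor cN\rfloor$ with $c$ small. By Hoeffding's inequality, $\kappa(X_{N'-\ell})\ge n$ outside an event of probability $O(e^{-cN})$. When this inequality holds, the intervals $[\kappa(X_t),\kappa(X_t)+b)$ with $t\le N'-\ell$ cover $[0,n)$. Then some $F_j$ is at least $S_n(uz^{i_0}\bar\xi)/\ell$. We conclude by summing \eqref{eq:super} over $j$ and applying Lemma~\ref{lem:cond}.
\end{proof}

\begin{corollary}\label{cor:crit}
There is $c_*>0$ with the following property. Let $n$, $J$ and $R$ depend on $N$. Then $Y_N$ satisfies an LCLT to scale $\sqrt N/R$ in each of these cases.
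\begin{enumerate}
\item Hypothesis \textup{(I)} holds, $n\le N^{2/5}$, $\log R\le c_*N/n^2$, and $S_n\ge1/n$ on $\A(R)$.
\item Hypothesis \textup{(II)} holds, $Jn\le c_*N$, $\log R\le c_*N$, and $\int_{\A(R)}e^{-c_*JS_n}\lesssim N^{-3/2}$. Here $J$ is a positive integer and $z$ is as in Proposition~\ref{prop:II}.
\end{enumerate}
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:low} and Lemma~\ref{lem:smooth}, it suffices to show that $\int_{\A(R)}|\varphi_N|\lesssim N^{-3/2}$. In case (1) this follows from Proposition~\ref{prop:I}. In case (2) we have $S_{Jn}(\xi)=\sum_{i<J}S_n(\xi z^{in})$. H\"older's inequality and the rotation invariance of $\A(R)$ give $\int e^{-c_*S_{Jn}}\le\int e^{-c_*JS_n}$, and Proposition~\ref{prop:II} applies.
\end{proof}

Let $\bm(\xi)\in\Z^n$ be a nearest integer vector to $(\Rept(\xi z^j))_{j<n}$. When $z^2\ne1$ we have
\begin{equation}\label{eq:consec}
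|\xi|\lesssim\max\bigl(|\Rept(\xi z^j)|,|\Rept(\xi z^{j+1})|\bigr),
\end{equation}
with a constant depending only on a lower bound for $|z^2-1|$. So each fibre of $\xi\mapsto\bm(\xi)$ has area $O(1)$. Moreover, for large $n$,
\begin{equation}\label{eq:zero}
S_n(\xi)\ge cn|\xi|^2\ge1\qquad\text{if }\bm(\xi)=0\text{ and }|\xi|\ge\eps_0 .
\end{equation}

\section{Lattices of integer polynomials}\label{sec:lat}

\subsection{Balanced lattices}
Call a Euclidean lattice $\Lambda$ \emph{$\lambda$-balanced} if
\[
\det\Lambda\le e^{\lambda(\rank\Lambda-\rank W)}\det W\qquad\text{for every sublattice }W,
\]
where $\det\{0\}=1$. Equivalently, every sublattice of $e^\lambda\Lambda^*$ has determinant at least $1$. We use the following results.

\begin{theorem}[\cite{RS}, \cite{KL}]\label{thm:RS}
Let $L$ be a lattice of rank $n$, all of whose sublattices have determinant at least $1$.
\begin{enumerate}
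\item With $t=10(\log n+2)$, we have $\sum_{y\in L}e^{-\pi t^2\|y\|^2}\le3/2$.
\item If also $\det L=1$, that is, if $L$ is \emph{stable}, then the covering radius of $L$ is at most $C\sqrt n$, with $C$ absolute.
\end{enumerate}
\end{theorem}

Part (1) is \cite[Theorem 1.2]{RS}. For (2), \cite[Theorem 6.7]{RS} bounds the covering radius by $\sqrt{3n}\,L_n$, where $L_n$ is the largest isotropic constant of a symmetric convex body in $\R^n$. By \cite{KL}, $L_n$ is bounded.

\begin{lemma}\label{lem:count}
If $\Lambda$ is $\lambda$-balanced of rank $n$, its covering radius is at most $Ce^\lambda\sqrt n$. Moreover $\Lambda^*$ has at most $\exp(Ce^\lambda\sqrt n\,\varrho)$ vectors of length at most $\varrho$. Here $C$ is absolute.
\end{lemma}
\begin{proof}
The successive quotients in the canonical filtration of $\Lambda$ are dilates of stable lattices, by increasing factors \cite{Gra}, \cite[Section 2]{RS}. The last factor is at most $e^\lambda$, since $\Lambda$ is balanced. The square of the covering radius is subadditive along a filtration, so the covering radius $b$ is at most $Ce^\lambda\sqrt n$.

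Let $f(x)=\sum_{y\in\Lambda}e^{-\pi\|x+y\|^2/s^2}$. Pairing $y$ with $-y$ gives $f(x)\ge e^{-\pi\|x\|^2/s^2}f(0)$. By periodicity, $f\ge e^{-\pi b^2/s^2}f(0)$ everywhere. The mean of $f$ is $s^n/\det\Lambda$. By Poisson summation, $f(0)$ is this mean times $\sum_{m\in\Lambda^*}e^{-\pi s^2\|m\|^2}$, so the last sum is at most $e^{\pi b^2/s^2}$. Taking $s^2=b/\varrho$ bounds the number of vectors by $e^{2\pi b\varrho}$.
\end{proof}

\subsection{The extremal sublattice}
Fix $z_1,\dots,z_s\in\T$ and $R\ge2$. Let $\Lambda_k$ be the lattice of integer polynomials of degree less than $k$, with the norm
\[
\|P\|^2=\|P\|_2^2+R^2\sum_{i=1}^s|P(z_i)|^2 .
\]
We identify $\Lambda_n^*$ with $\Z^n$ by pairing with coefficients, and write $\|\cdot\|_*$ for the dual norm. By Cauchy--Schwarz,
\begin{equation}\label{eq:dual}
m_j=t_j+\sum_i\Rept(\xi_iz_i^j)\ \ (0\le j<n)\quad\Longrightarrow\quad\|m\|_*^2\le\|t\|_2^2+R^{-2}\sum_i|\xi_i|^2 .
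\end{equation}
If $P$ is monic then $\|QP\|_2\ge M(QP)\ge M(Q)$. Gram--Schmidt orthogonalization therefore shows that, already for the norm $\|\cdot\|_2$,
\begin{equation}\label{eq:szego}
\det(Q\Lambda_p)\ge M(Q)^p .
\end{equation}

\begin{proposition}\label{prop:balanced}
Let $K,\eta>0$, with $s\log(R^2n)\le\eta n$. Suppose that
\begin{equation}\label{eq:hyp}
|Q(z_i)|\ge e^{-K\deg Q}
\end{equation}
for all $i$ and all nonzero $Q\in\Z[x]$ with $\deg Q\le n$ and $\log M(Q)\le3\eta$. Then $\Lambda_n$ is $\lambda$-balanced, with $\lambda=2s(K+1+5\eta)$.
\end{proposition}
\begin{proof}
Let $\Delta_k=\log\det\Lambda_k$. Let $U_k$ be the $k\times2s$ matrix with entries $\Rept z_i^j$ and $\Impt z_i^j$. For $k\le n$, the inequality of arithmetic and geometric means gives
\[
\Delta_k=\tfrac12\log\det(I+R^2U_k^{\intercal}U_k)\le s\log(1+R^2k/2)\le\eta n .
\]
The increment $\Delta_{k+1}-\Delta_k$ is the logarithm of the distance from $x^k$ to the span of $\Lambda_k$. It is nonincreasing in $k$, because multiplication by $x$ is an isometry. So $\Delta_k$ is concave, with $\Delta_0=0$.

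\emph{Step 1: the minimizers are nested.}
The function $\psi(W)=\log\det W-\lambda\rank W$ satisfies
\[
\psi(W+W')+\psi(W\cap W')\le\psi(W)+\psi(W');
\]
see \cite{Gra}. Hence among the sublattices of $\Lambda_k$ that minimize $\psi$ there is a largest one, $W_k$, and it is primitive. Let $W'$ be $W_k$ or $xW_k$. Every sublattice of $W'$ is isometric to a sublattice of $\Lambda_k$, so $\psi(W'\cap W_{k+1})\ge\psi(W')$. Thus $\psi(W'+W_{k+1})\le\psi(W_{k+1})$, and we conclude that
\begin{equation}\label{eq:nest}
W_k+xW_k\subset W_{k+1}.
\end{equation}

Suppose that $\Lambda_n$ is not $\lambda$-balanced. Then $W_n\ne\Lambda_n$. By \eqref{eq:nest}, the corank $d_k=k-\rank W_k$ is at least $1$ for all $1\le k\le n$. Since $\psi(W_k)<\psi(\Lambda_k)$,
\begin{equation}\label{eq:excess}
\log\det W_k+\lambda d_k<\Delta_k\le\eta n .
\end{equation}
As $\det W_k\ge1$, this gives $1\le d_k<n/10$.

\emph{Step 2: one minimizer consists of the multiples of a polynomial.}
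For $k\ge n/2$ we have $W_k\ne0$, so $W_k+xW_k$ has larger rank than $W_k$. By \eqref{eq:nest}, $d_{k+1}\le d_k$. Hence there is $k$ with $n/2\le k<n$ and $d_{k+1}=d_k=:d$. Put $p=k-d\ge2n/5$. The rational span $E$ of $W_k$ has $\dim E=p$ and $\dim(E+xE)=p+1$.

We claim that any such space has a basis $Q,xQ,\dots,x^{p-1}Q$. This is clear for $p=1$. For $p\ge2$, the space $E'=\{P\in E:xP\in E\}$ has dimension $p-1$. The space $E'+xE'$ is larger than $E'$ and lies in $E$, so it equals $E$. The claim follows by induction.

Take $Q\in\Z[x]$ primitive. By Gauss's lemma $W_k=Q\Lambda_p$, and $\deg Q\le d$. By \eqref{eq:szego} and \eqref{eq:excess}, $\log M(Q)\le\eta n/p\le3\eta$. So \eqref{eq:hyp} applies to $Q$.

\emph{Step 3: comparison of determinants.}
Let $q=\min_i|Q(z_i)|$ and $B=\max_\T|Q|$. Then $\log(B/q)\le d(K+1+3\eta)$. Let $\Gamma$ be the Gram matrix of $Q,\dots,x^{p-1}Q$ for $\|\cdot\|_2$. We have $\det\Gamma\ge1$, and $\Gamma\preceq B^2I$ by Parseval's identity. The Gram matrix of the same basis for $\|\cdot\|$ dominates $\Gamma+q^2R^2U_pU_p^\intercal$. Hence
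\[
(\det W_k)^2\ge\det\Gamma\cdot\det(I+q^2R^2U_p^\intercal\Gamma^{-1}U_p)\ge(q/B)^{4s}e^{2\Delta_p}.
\]
By concavity, $\Delta_k-\Delta_p\le d\Delta_p/p\le3\eta d$. Now \eqref{eq:excess} gives
\[
\lambda d<3\eta d+2sd(K+1+3\eta)<\lambda d,
\]
a contradiction.
\end{proof}

\begin{corollary}\label{cor:lat}
Let $s=1$ and $z_1=z$, where $z^2\ne1$. Suppose that $n$ is large and that $\Lambda_n$ is $\lambda$-balanced, with $0\le\lambda\le\frac14\log n$. Then:
\begin{enumerate}
\item $S_n\ge\frac12e^{-2\lambda}$ on $\A(R/n)$;
\item $\int_{\A(R/n)}e^{-\beta S_n}\lesssim\exp(-\beta e^{-2\lambda}/4)$ for $\beta\ge Ce^{2\lambda}(\log n)^2$;
\item for each $|w|\le1$ there is $P\in\Lambda_n$ with $\|P\|_1\lesssim e^\lambda n$ and $|P(z)-w|\lesssim e^\lambda\sqrt n/R$.
\end{enumerate}
\end{corollary}
\begin{proof}
The fibre $\bm(\xi)=0$ is handled by \eqref{eq:zero}. If $\bm(\xi)\ne0$, then $\|\bm(\xi)\|_*\ge e^{-\lambda}$, and \eqref{eq:dual} gives
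\[
S_n(\xi)\ge\|\bm(\xi)\|_*^2-n^{-2}\ge\tfrac12\|\bm(\xi)\|_*^2 .
\]
This proves (1). The fibres have bounded area, so these $\xi$ contribute to the integral in (2) at most
\[
C\sum_{m\ne0}e^{-\beta\|m\|_*^2/2}\le C\exp(-\beta e^{-2\lambda}/4)\sum_me^{-\beta\|m\|_*^2/4}.
\]
The last sum is at most $3/2$, by Theorem~\ref{thm:RS}(1) applied to $e^\lambda\Lambda_n^*$.

For (3), take a real linear polynomial $P_0$ with bounded coefficients and $P_0(z)=w$. Lemma~\ref{lem:count} provides $P\in\Lambda_n$ with $\|P-P_0\|\lesssim e^\lambda\sqrt n$. Finally, $\|P\|_1\le\sqrt n\|P\|_2$.
\end{proof}

\section{Random isometries with Diophantine rotations}\label{sec:dioph}

We use Dobrowolski's theorem \cite{Dob} in the following form. There is $c_0>0$ such that, for large $n$ and
\[
\eta_n:=c_0\Bigl(\frac{\log\log n}{\log n}\Bigr)^3,
\]
every nonzero $Q\in\Z[x]$ with $\deg Q\le n$ and $\log M(Q)\le3\eta_n$ is, up to sign, a monomial times a product of cyclotomic polynomials.

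\begin{proof}[Proof of Theorem~\ref{thm:dioph}]
The $q$th cyclotomic polynomial $\Phi_q$ is a product of at most $\tau(q)$ factors $(x^l-1)^{\pm1}$ with $l\mid q$, where $\tau$ is the divisor function. So \eqref{eq:dioph} gives
\[
\log|\Phi_q(z)|\ge-C\tau(q)\sqrt q\ge-C'\deg\Phi_q .
\]
Thus \eqref{eq:hyp} holds with $\eta=\eta_n$ and a constant independent of $n$. By Proposition~\ref{prop:balanced} with $R=\exp(n\eta_n/3)$, the lattice $\Lambda_n$ is $O(1)$-balanced. Corollary~\ref{cor:lat} now shows that, for $\log R\le n\eta_n/4$ and large $n$,
\[
S_n\ge c\ \text{ on }\A(R),\qquad\int_{\A(R)}e^{-\beta S_n}\lesssim e^{-c\beta}\quad\text{for }\beta\ge C(\log n)^2 .
\]

Under (I), take $n=\lfloor N^{1/3}\log N/\log\log N\rfloor$. Both $n\eta_n$ and $N/n^2$ are comparable to $N^{1/3}(\log\log N/\log N)^2$. We apply Corollary~\ref{cor:crit}(1), with $\log R$ a small multiple of this quantity.

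Under (II), take $J=\lceil C(\log N)^2\rceil$ with $C$ large, and $n=\lfloor c_*N/J\rfloor$. Corollary~\ref{cor:crit}(2) applies with $\log R=n\eta_n/4$, which is comparable to $N(\log\log N)^3/(\log N)^5$.

In both cases $\sqrt N/R$ is below the stated scale for large $N$.
\end{proof}

\section{Random isometries with typical rotations}\label{sec:typical}

\subsection{Small values of integer polynomials}
For an integer $K\ge1$, let $\cG_K$ be the closed set of $z\in\T$ such that
\[
|Q(z)|\ge\exp\bigl(-K(1+\log M(Q))\deg Q\bigr)\qquad\text{for all nonzero }Q\in\Z[x].
\]

\begin{proposition}\label{prop:metric}
The set $\T\setminus\bigcup_K\cG_K$ has Hausdorff dimension zero.
\end{proposition}

It is essential for us that the exponent contains no factor $\log\deg Q$. For $\alpha\in\C$, put $\alpha^*=\alpha$ if $|\alpha|\le1$, and $\alpha^*=1/\bar\alpha$ otherwise. For $z\in\T$ we have $|Q(z)|=M(Q)\prod_\alpha|z-\alpha^*|$, where $\alpha$ runs over the roots of $Q$. Define
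\[
U_t(Q,z)=-\sum_\alpha\log\bigl(|z-\alpha^*|+e^{-t}\bigr).
\]

\begin{lemma}\label{lem:energy}
If $F\in\Z[x]$ has degree $D\ge1$ and simple roots, then for $t\ge1$ and $z\in\T$
\[
U_t(F,z)\le\bigl(Dt^2+D^2+2Dt\log M(F)\bigr)^{1/2}.
\]
\end{lemma}
\begin{proof}
Let $r=1-e^{-t}$. The kernel
\[
k(x,y)=-\log|1-rx\bar y|=\Rept\sum_{j\ge1}(rx\bar y)^j/j
\]
is positive semidefinite on the closed unit disc, and $k(x,x)\le t$. By Cauchy--Schwarz,
\[
U_t(F,z)\le\sum_\alpha k(z,\alpha^*)\le\Bigl(t\sum_{\alpha,\beta}k(\alpha^*,\beta^*)\Bigr)^{1/2}.
\]
For $|w|\le1$ we have $|1-rw|^2-r|1-w|^2=(1-r)(1-r|w|^2)\ge0$. Also, checking the three possible positions of $\alpha,\beta$ relative to $\T$,
\[
|1-\alpha^*\overline{\beta^*}|\ge\frac{|\alpha-\beta|}{\max(1,|\alpha|)\max(1,|\beta|)} .
\]
The product of the right side over ordered pairs $\alpha\ne\beta$ is $|\operatorname{disc}F|/M(F)^{2D-2}$, which is at least $M(F)^{-2D}$. Since $\frac12\log(1/r)\le e^{-t}$, we obtain
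\[
\sum_{\alpha,\beta}k(\alpha^*,\beta^*)\le Dt+D^2e^{-t}+2D\log M(F).
\]
The lemma follows, as $te^{-t}\le1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:metric}]
Fix $0<\gamma<1$ and $K\ge40/\gamma$. For integers $d,h\ge1$, consider the primitive irreducible $Q\in\Z[x]$, taken up to sign, with degree $d$ and $\log M(Q)\le h$. Put
\[
E(Q)=\{z\in\T:|Q(z)|\le M(Q)e^{-Kdh}\},
\]
and discard $Q$ if this set is empty. Let $z_Q\in E(Q)$ maximize the distance to the set of points $\alpha^*$, and let $\rho_Q$ be this distance. It is positive, since $E(Q)$ contains an arc around any zero of $Q$ on $\T$. The set $E(Q)$ is covered by $d$ discs of radius $\rho_Q$.

We first show that $\rho_Q$ is small. With $t=\max(1,\log(1/\rho_Q))$, Lemma~\ref{lem:energy} gives
\[
Kdh-d\log2\le U_t(Q,z_Q)\le\sqrt d\,t+dh .
\]
Thus $t\ge(K-2)\sqrt d\,h>1$, and so
\begin{equation}\label{eq:rho}
\rho_Q\le\exp\bigl(-(K-2)\sqrt d\,h\bigr).
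\end{equation}

Next we show that the larger arcs $I_Q=\{w\in\T:|w-z_Q|\le\rho_Q^\gamma\}$ overlap little. Now let $t=\gamma Kdh/2\ge20dh$. For $w\in I_Q$, each root satisfies $|w-\alpha^*|\le3|z_Q-\alpha^*|^\gamma$. Hence $\prod|w-\alpha^*|\le3^de^{-2t}\le e^{-t}$. Distinguishing whether or not some $|w-\alpha^*|$ is less than $e^{-t}$, we find
\[
U_t(Q,w)\ge t-d\log3\ge t/2 .
\]
Suppose that $w$ lies in $J$ of the arcs. Lemma~\ref{lem:energy}, applied to the product of the corresponding polynomials, gives
\[
J^2t^2/4\le Jdt^2+J^2d^2+2J^2dht\le Jdt^2+J^2t^2/8 .
\]
So $J\le8d$. As $I_Q$ has length at least $2\rho_Q^\gamma$, it follows that $\sum_Q\rho_Q^\gamma\le8\pi d$. Together with \eqref{eq:rho}, this yields
\[
\sum_{d,h}\sum_Qd\rho_Q^{2\gamma}\le\sum_{d,h}8\pi d^2\exp\bigl(-\gamma(K-2)\sqrt d\,h\bigr),
\]
which tends to $0$ as $K\to\infty$.

A point lying in none of the sets $E(Q)$ satisfies the inequality defining $\cG_K$ for all irreducible polynomials; take $h=\lfloor\log M(Q)\rfloor+1$. By factorization it belongs to $\cG_K$. So $\T\setminus\bigcup_K\cG_K$ has zero Hausdorff content in dimension $2\gamma$, for every $\gamma$.
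\end{proof}

\subsection{Lower bounds for $S_n$}

\begin{proposition}\label{prop:typical}
There is a set $\cE\subset\T$ of Hausdorff dimension zero, containing $\T\setminus\bigcup_K\cG_K$ and invariant under commensurability, with the following property. For each $z\notin\cE$ there is $c>0$ such that, for all large $n$,
\begin{enumerate}
\item $S_n\ge1/n$ on $\A(e^{cn\log n})$;
\item $S_n\ge cn$ on $\A(e^{cn})$.
\end{enumerate}
\end{proposition}
\begin{proof}
On $\cG_K$, hypothesis \eqref{eq:hyp} holds for every $\eta$, with $K(1+3\eta)$ in place of $K$. Also $|z^2-1|\ge e^{-2K}$ on $\cG_K$.

For (1), let $z\in\cG_K$. Take $s=1$, $R=e^{\eta n/3}$ and $\eta=c'\log n$, with $c'$ small in terms of $K$. By Proposition~\ref{prop:balanced}, $\Lambda_n$ is $(\frac14\log n)$-balanced for large $n$. Corollary~\ref{cor:lat}(1) gives the claim.

For (2), fix $K$ and an integer $s\ge2$, and let $\delta=\delta(K,s)>0$ be chosen below. For a large integer $k$, put $R=e^k$ and $n=3sk$. Let $B_k=B_k(K,s)$ be the set of $z\in\cG_K$ for which
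\begin{equation}\label{eq:bad}
S_n(\xi)\le\delta n\quad\text{for some $\xi$ with }R/e\le|\xi|\le R .
\end{equation}
We claim that $B_k$ is covered by $O(R^{3/s})$ arcs of length $O(1/R)$, with constants depending on $K$ and $s$.

Cover $\T$ by $O(R^{2/s})$ closed arcs $I$ of length $R^{-2/s}$. It suffices to cover each $B_k\cap I$ by $O(R^{1/s})$ short arcs, so we may assume that $I\cap\cG_K$ has at least $s$ points. Choose $z_1,\dots,z_s$ in this compact set to maximize $\prod_{i<l}|z_i-z_l|$. The Lagrange basis polynomials $\ell_i$ for these nodes then satisfy $|\ell_i|\le1$ on $I\cap\cG_K$. The divided difference of $x^j$ at $s+1$ points of $\T$ is a sum of $\binom js$ monomials. Hence
\begin{equation}\label{eq:interp}
\Bigl|z^j-\sum_i\ell_i(z)z_i^j\Bigr|\le\binom js\prod_i|z-z_i|\le n^sR^{-2}\qquad(z\in I,\ j<n).
\end{equation}
Form $\Lambda_n$ with the points $z_1,\dots,z_s$. Proposition~\ref{prop:balanced} applies with $\eta=1$, so $\Lambda_n$ is $\lambda$-balanced for $\lambda=2s(4K+6)$.

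Let $z\in B_k\cap I$, let $\xi$ be as in \eqref{eq:bad}, and let $m=\bm(\xi)$ be the integer vector associated with $\xi$ and $z$. Use \eqref{eq:interp} and \eqref{eq:dual} with $\xi_i=\xi\ell_i(z)$. For large $k$ we obtain
\[
\|m\|_*^2\le(\sqrt{\delta n}+1)^2+s\le4\delta n .
\]
By Lemma~\ref{lem:count}, there are at most $\exp(6Ce^\lambda s\sqrt\delta\,k)$ such vectors $m$. We choose $\delta$ so that this is at most $R^{1/s}$.

Each $m$ nearly determines $z$. Indeed, $y_j=\Rept(\xi z^j)$ satisfies $y_{j+1}+y_{j-1}=2y_j\Rept z$, so
\[
|m_{j+1}+m_{j-1}-2m_j\Rept z|\le2\qquad(j=1,2).
\]
By \eqref{eq:consec}, $\max(|m_1|,|m_2|)\ge cR$. So $\Rept z$ lies in an interval of length $O(1/R)$ determined by $m$. Since $z$ is bounded away from $\pm1$, it lies in one of two arcs of length $O(1/R)$. This proves the claim.

By the claim, $\limsup_kB_k(K,s)$ has Hausdorff dimension at most $3/s$. Therefore
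\[
\cE_0=\Bigl(\T\setminus\bigcup_K\cG_K\Bigr)\cup\bigcup_K\bigcap_{s\ge2}\limsup_kB_k(K,s)
\]
has dimension zero. So does the set $\cE$ of points commensurable with a point of $\cE_0$.

Let $z\notin\cE$. There are $K$, $s$ and $R_0$ such that $S_{3sk}(\xi)\ge3sk\delta$ whenever $|\xi|\ge R_0$ and $k=\lceil\log|\xi|\rceil$. Splitting $[0,n)$ into blocks of length $3sk$, we get $S_n(\xi)\ge\delta n/2$ for $R_0\le|\xi|\le e^{cn}$. On $\A(R_0)$ we use blocks of a fixed large length instead, and apply part (1) to each block.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:typical}}
Under (I), take $n=\lfloor(N/\log N)^{1/3}\rfloor$. Both $n\log n$ and $N/n^2$ are comparable to $N^{1/3}(\log N)^{2/3}$. Proposition~\ref{prop:typical}(1) and Corollary~\ref{cor:crit}(1) give the first assertion.

Under (II), take $J=1$, $n=\lfloor c_*N\rfloor$ and $R=e^{c'n}$ with $c'$ small. By Proposition~\ref{prop:typical}(2), the integral in Corollary~\ref{cor:crit}(2) is at most $\pi R^2e^{-c_*cn}$, which is exponentially small. This gives the second assertion. Optimality is proved in Proposition~\ref{prop:atoms}. \qed

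\section{Random isometries with algebraic rotations}\label{sec:alg}

In this section $z\in\T$ is algebraic and not a root of unity. Let $Q_0=\sum q_ix^i\in\Z[x]$ be its minimal polynomial, of degree $d$. By Kronecker's theorem, $M(z)>1$.

\begin{proposition}\label{prop:alg}
For large $n$ we have $S_n\ge c$ on $\A(e^{cn})$. Moreover $\int_{\A(e^{cn})}e^{-\beta S_n}\lesssim e^{-c\beta}$ for $\beta\ge C\log n$.
\end{proposition}
\begin{proof}
Define $L:\R^n\to\R^{n-d}$ by $(Lm)_j=\sum_iq_im_{j+i}$. It annihilates $(\Rept(\xi z^j))_j$, so
\begin{equation}\label{eq:young}
\|L\bm(\xi)\|_2^2\le\|Q_0\|_1^2S_n(\xi).
\end{equation}

We claim that every nonzero $m\in\Z^n$ with $Lm=0$ is exponentially large. Let $n'=n-d+1$. The integer solutions of the recurrence of length $n'$ form a lattice of rank $d$. It is the orthogonal complement in $\Z^{n'}$ of the primitive sublattice $Q_0\Lambda_{n'-d}$, and so has the same determinant. By \eqref{eq:szego}, this determinant is at least $M(z)^{n'-d}$. The lattice contains the $d$ shifts $(m_{j+i})_{j<n'}$, $0\le i<d$. They are linearly independent, because the rational solutions form a vector space over the field $\Q[x]/(Q_0)$, with $x$ acting as the shift. Hadamard's inequality gives
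\[
\bigl(\sqrt n\max_j|m_j|\bigr)^d\ge M(z)^{n'-d},
\]
which proves the claim.

Consequently, on $\A(e^{cn})$ the vector $L\bm(\xi)\in\Z^{n-d}$ determines $\bm(\xi)$, and it vanishes only if $\bm(\xi)=0$. The first assertion follows from \eqref{eq:young} and \eqref{eq:zero}. For the second, put $\beta'=\beta/(2\|Q_0\|_1^2)$ and suppose that $\beta'\ge\log n$. The nonzero fibres contribute at most a constant times
\[
\sum_{y\in\Z^{n-d}\setminus\{0\}}e^{-2\beta'\|y\|_2^2}\le e^{-\beta'}(1+3e^{-\beta'})^n\lesssim e^{-\beta'}.
\]
The zero fibre is again handled by \eqref{eq:zero}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Combine Proposition~\ref{prop:alg} with Corollary~\ref{cor:crit}, taking $R=e^{c'n}$ with $c'$ small. Under (I), take $n=\lfloor N^{1/3}\rfloor$. Under (II), take $J=\lceil C\log N\rceil$ with $C$ large, and $n=\lfloor c_*N/J\rfloor$. Optimality is proved in Proposition~\ref{prop:atoms}.
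\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dpv}]
We check \eqref{eq:hyp} with $\eta$ and $K$ independent of $n$. If $z\notin\cE$, then $z$ lies in some $\cG_K$, and we take $\eta=1$. If $z$ is algebraic, take $3\eta<\log M(z)$. A nonzero $Q$ with $\log M(Q)\le3\eta$ is then not divisible by $Q_0$. Hence
\[
1\le|\operatorname{Res}(Q_0,Q)|\le|Q(z)|\,\|Q\|_1^{d-1}M(z)^{\deg Q},
\]
which implies \eqref{eq:hyp}.

In both cases, Proposition~\ref{prop:balanced} with $R=e^{\eta n/3}$ shows that $\Lambda_n$ is $O(1)$-balanced. The first assertion follows from Corollary~\ref{cor:lat}(3). If $|w|\ge100e^{-cn}$, the resulting polynomial has $|P(z)/w-1|\le1/100$ and $1+\deg P+\|P\|_1\le(C+1)n$. This gives the bound on $R_{\DPV}$.
\end{proof}

\section{Obstructions to finer scales}\label{sec:obs}

The estimate \eqref{eq:lclt} implies $\Prob(Y_N\in B_r(x_0))\lesssim r^2$. So the optimality claims follow once we exhibit large atoms. We need a standard count.

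\begin{lemma}\label{lem:values}
Let $w$ be algebraic of degree $d$. The integer polynomials with $\deg P<L$ and $\|P\|_1\le N$ take at most $(CN)^dM(w)^L$ values at $w$, with $C$ absolute.
\end{lemma}
\begin{proof}
Let $q>0$ be the leading coefficient of the minimal polynomial of $w$. By integrality of resultants, the difference of two distinct values has field norm at least $q^{-L}$ in modulus. At each conjugate $w'$ we have $|P(w')|\le N\max(1,|w'|)^L$. Cut the corresponding box in the Minkowski space of $\Q(w)$ into cells whose diameter at each place is less than $q^{-L/d}$. At most $(CN)^dM(w)^L$ cells are needed, and each contains at most one value.
\end{proof}

\begin{proposition}\label{prop:atoms}
For large $N$, the law of $Y_N$ has an atom of mass at least $e^{-CN}$. If $\cA$ has rank one and $\mu$ has no drift, it has an atom of mass at least $\exp(-CN^{1/3}(\log N)^{2/3})$. If in addition $\cA$ consists of algebraic numbers, it has an atom of mass at least $\exp(-CN^{1/3})$.
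\end{proposition}
\begin{proof}
The first claim holds because $Y_N$ takes at most $|\supp\mu|^N$ values. For the others, note that $\kappa(a(g_1\cdots g_t))$ is a centred random walk with bounded steps. For $1\ll L\ll\sqrt N$, it stays in $[-L,L]$ up to time $N$ with probability at least $e^{-CN/L^2}$ \cite{Mog}. Fix $w\in\cA$ with $\kappa(w)=1$. On this event
\[
Y_N=w^{-L}\sum_{\zeta\in\ker\kappa}\ \sum_{g\in\supp\mu}\zeta\,v(g)P_{\zeta,g}(w),
\]
where the $P_{\zeta,g}$ are integer polynomials of degree at most $2L$ with $\|P_{\zeta,g}\|_1\le N$. So on this event $Y_N$ takes at most $N^{CL}$ values. If $w$ is algebraic, it takes at most $N^Ce^{CL}$ values, by Lemma~\ref{lem:values}. Choose $L=\lfloor(N/\log N)^{1/3}\rfloor$ in the first case and $L=\lfloor N^{1/3}\rfloor$ in the second.
\end{proof}

Finally we explain why the exponential scale is out of reach for general Diophantine angles.

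\begin{proposition}\label{prop:lehmer}
Suppose that for every Diophantine $z$ the Littlewood walk satisfies an LCLT to scale $e^{-cN}$, for some $c=c(z)>0$. Then $\inf M(w)>1$, where $w$ ranges over the algebraic points of $\T$ that are not roots of unity.
\end{proposition}
\begin{proof}
By Baker's theorem \cite{BW}, each such $w$ satisfies $|w^q-1|\ge c_wq^{-C_w}$ for all $q\ge1$. Suppose that the infimum is $1$. We construct such points $z_1,z_2,\dots$ with $\log M(z_i)<1/i$.

Given $z_i$, use Lemma~\ref{lem:values} to choose $N_i\ge i$ such that $\sum_{j<N_i}\pm z_i^j$ takes at most $e^{2N_i/i}$ values. Choose $w$ with $\log M(w)<1/(i+1)$. For a large integer $\ell$, let $z_{i+1}$ be an $\ell$th root of $w$ within $2\pi/\ell$ of $z_i$. Then $M(z_{i+1})\le M(w)$. If $\ell$ is large enough, Baker's theorem gives
\begin{align*}
|z_{i+1}^q-1|&\ge|w^q-1|/\ell\ge e^{-\sqrt q}&&\text{for }q\ge(2\log\ell)^2,\\
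|z_{i+1}^q-1|&\ge|z_i^q-1|-2\pi q/\ell\ge(1-2^{-i})|z_i^q-1|&&\text{for }q<(2\log\ell)^2 .
\end{align*}
We also require $2\pi/\ell\le2^{-i}\min_{j\le i}e^{-2N_j}$.

The points $z_i$ converge to some $z$ with $|z^q-1|\ge c\min(|z_1^q-1|,e^{-\sqrt q})$ for all $q$. So $z$ is Diophantine. Since $|z-z_i|\le e^{-2N_i}$, the Littlewood walk for $z$ gives mass at least $e^{-2N_i/i}$ to some ball of radius $e^{-N_i}$ at time $N_i$. This contradicts an LCLT to scale $e^{-cN}$, for every $c>0$.
\end{proof}

\appendix
\section{From Fourier bounds to small balls}

\begin{lemma}\label{lem:smooth}
Suppose that
\[
\int_{|\xi|\le R}\bigl|\varphi_N(\xi)-e^{-2\pi^2\sigma^2N|\xi|^2}\bigr|\dd\xi\lesssim N^{-3/2}.
\]
Then \eqref{eq:lclt} holds for all $r\ge\sqrt N/R$.
\end{lemma}
\begin{proof}
Let $\chi\ge0$ be a Schwartz function of integral $1$ whose Fourier transform is supported in the unit disc. Put $\chi_R(x)=R^2\chi(Rx)$, $B=B_r(x_0)$ and $w(x)=(1+R\dist(x,\partial B))^{-3}$. Then
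\[
|\One_B*\chi_R-\One_B|\lesssim w\lesssim w*\chi_R,\qquad\int w\lesssim r/R .
\]
So for a large constant $C$, the functions $f^\pm=(\One_B\pm Cw)*\chi_R$ satisfy $f^-\le\One_B\le f^+$. Their Fourier transforms are supported in $|\xi|\le R$ and are $O(r^2)$. By Fourier inversion,
\[
|\E f^\pm(Y_N)-\E f^\pm(\sigma\sqrt N\,G)|\lesssim N^{-3/2}r^2 .
\]
The density of $\sigma\sqrt N\,G$ is $O(1/N)$. Hence $\E(f^+-f^-)(\sigma\sqrt N\,G)\lesssim r/(NR)\le N^{-3/2}r^2$, and \eqref{eq:lclt} follows.
\end{proof}

\end{document}
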